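# Cancel, then enumerate: A short proof of faster isomorphism testing for 2-groups of Frattini class 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grochow, Ivanyos, Qiao, and Sun showed that isomorphism of 2-groups of Frattini class 2 and order $N$ can be decided in time $N^{O((\log N)^{1/2})}$. Their proof combines earlier tensor isomorphism reductions, canonical forms for matrix tuples, and a theory of congruent block diagonalization.

We give a short proof of the same bound that assumes only classical tools. It rests on two observations about tuples of quadratic forms over $\mathbb F_2$. Hyperbolic summands can be cancelled, because their Fourier coefficients are positive. Once the small hyperbolic summands are gone, Chevalley's theorem forces the adjoint algebra to be small modulo its radical, and enumeration finishes the job.

## 1 Introduction

The group isomorphism problem is to decide whether two Cayley tables of order $N$ describe the same group. Trying all images of a generating set takes time $N^{\log N+O(1)}$ [Mil78], and for decades $p$-groups of class 2 blocked any substantial improvement.

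A 2-group has *Frattini class 2* if it has a central elementary abelian subgroup with elementary abelian quotient. This paper gives a new proof of the main theorem of Grochow, Ivanyos, Qiao, and Sun [GIQS26]. All algorithms below are deterministic.

**Theorem 1.1.** *Isomorphism of two 2-groups of Frattini class 2 and order $N$, given by Cayley tables, can be decided in time $N^{O((\log N)^{1/2})}$.*

The proof also recovers Theorems 1.2 and 1.3 of that paper.

**Theorem 1.2.** *Let $f_1,\dots,f_m$ and $g_1,\dots,g_m$ be quadratic forms in $n$ variables over $\mathbb F_2$. Each of the following can be decided in time $2^{O((n+m)^{3/2})}$:*

1. *whether some $S\in\mathrm{GL}(n,\mathbb F_2)$ satisfies $\langle f_1,\dots,f_m\rangle=\langle g_1\circ S,\dots,g_m\circ S\rangle$;*
2. *whether some $S\in\mathrm{GL}(n,\mathbb F_2)$ satisfies $f_i=g_i\circ S$ for all $i$.*

Over $\mathbb F_2$, linear forms count as quadratic forms, since $x^2=x$. Say that a tuple of quadratic forms has *width* $\rho$ if all its entries after the first $\rho$ are linear. Both theorems reduce to the following subroutine.

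**Theorem 1.3.** *Isometry of two quadratic form tuples of length $m$ and width $\rho$ in $n$ variables over $\mathbb F_2$ can be decided in time $2^{O(n^{3/2}+n\rho)}\cdot\mathrm{poly}(m)$.*

### 1.1 Earlier work and the obstacle at $p=2$

**Odd primes.** Sun [Sun23] gave the first $N^{o(\log N)}$-time algorithm for $p$-groups of class 2 and exponent $p$. It was improved and extended in [IMQSZ24, GQSS25]. These algorithms end with a tuple isometry test based on [IQ19], which divides by 2.

**The prime 2.** In characteristic 2, orthogonal summands cannot always be cancelled. For example, $z^2+xy$ is isometric to $z^2+x^2+xy+y^2$, but $xy$ is not isometric to $x^2+xy+y^2$. The proof in [GIQS26] copes with non-unique decompositions by exploring them. Starting from the canonical forms of [QS24], it develops congruent block diagonalization, searches the frequent blocks by local operations, treats the infrequent blocks algebraically, and enumerates the interactions between the two parts.

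**Later results.** Sun [Sun26] handled all groups of class 2, with a weaker time bound and a tuple algorithm that follows [GIQS26]. Qiao and Zhang [QZ26, Theorem 9.1] are reported in [ZWZ26] to have a polynomial-time algorithm for all finite groups, which implies Theorem 1.1. We know their work only through that report, so we cannot compare proofs with it, and we do not use it. Our contribution is a simpler proof, not a better bound.

### 1.2 Techniques

**From groups to tuples.** A group of Frattini class 2 is determined by its squaring map, as has been known since Higman [Hig60]. We encode this map in a cubic function. Up to one quadratic form, every cubic function is determined by $O(\sqrt n)$ of its derivatives and some linear forms. This reduces equivalence of cubic functions to Theorem 1.3 with $\rho=O(\sqrt n)$.

The strategy of a random restriction followed by a structure theorem for low-rank spaces is due to [Sun23], with the $\sqrt n$ parameters from [IMQSZ24]. The low-rank lemma is in the tradition of Flanders [Fla62]. Its rank-halving argument, and decompositions of cubics of a similar shape, go back to Haramaty and Shpilka [HS10]. We prove what we need directly, with no logarithmic loss. Working with functions removes the need for the restricted problems and the nine-step tuple construction in [GIQS26, Section 4].

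**Cancelling hyperbolic summands.** We only ever cancel *hyperbolic* summands. This is a cancellation theorem of Witt type (see [QSS79] for the general theory). Our proof is a Fourier-analytic version of Lovász's counting method [Lov67].

**Enumerating what is left.** A large matrix subalgebra of the adjoint algebra produces a small hyperbolic summand. After cancellation, we can therefore afford to enumerate the algebra modulo its radical, leaving a search in a 2-group. Adjoint algebras are a standard tool for isometry problems [BW12, IQ19], and this final enumeration is the idea of [GIQS26, Section 7]. What is new is that cancellation makes it apply to every input. Lemmas 5.1–5.3 below take the place of Sections 5, 6, and 8 of [GIQS26].

## 2 Preliminaries

Vector spaces are finite-dimensional and over $\mathbb F=\mathbb F_2$ unless stated otherwise. Expectations are over uniform distributions.

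### 2.1 Quadratic maps

A map $f:V\to W$ is *quadratic* if its *polar*
$$b_f(u,v)=f(u+v)+f(u)+f(v)$$
is bilinear. A quadratic map to $\mathbb F^m$ is the same as a tuple of $m$ quadratic forms.

Two quadratic maps are *isometric*, written $f\cong g$, if $f=g\circ S$ for a linear bijection $S$. They are *pseudo-isometric* if $f=B\circ g\circ S$ for linear bijections $B$ and $S$. Two lists of equal length span the same space exactly when they differ by an invertible matrix. So the two parts of Theorem 1.2 ask for pseudo-isometry and isometry, respectively.

**Fact 2.1.** *Every bilinear form $\beta$ on $X\times Y$ satisfies $\mathbb E_{x,y}(-1)^{\beta(x,y)}=2^{-\operatorname{rk}\beta}$.*

*Proof.* The average over $y$ is $1$ if $\beta(x,\cdot)=0$, and is $0$ otherwise. ∎

**Lemma 2.2.** *Let $f,g$ be quadratic maps on spaces of equal dimension. If $f=g\circ S$ and $g=f\circ S'$ for linear maps $S,S'$, not necessarily invertible, then $f\cong g$.*

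*Proof.* Let $N_f=\{v: f(x+v)=f(x)\text{ for all }x\}$, and let $C$ be a complement of this subspace. If $Sv\in N_g$, then $v\in N_f$. So $S$ is injective on $C$ and $SC\cap N_g=0$. This gives $\dim N_g\le\dim N_f$, and equality holds by symmetry. Thus $SC$ is a complement of $N_g$. Extending $S|_C$ by any linear bijection $N_f\to N_g$ gives an isometry. ∎

### 2.2 Classical tools

We use the following published results.

**Theorem 2.3** (Chevalley [Che35]). *Any $c$ quadratic forms on a space of dimension greater than $2c$ have a nonzero common zero.*

Consequently, the common zeros of $c$ quadratic forms on any space span a subspace of codimension at most $2c$. Indeed, a complement of that span contains no nonzero common zero.

**Theorem 2.4** (Wedderburn, see [DK94]; Rónyai [Rón90]). *Let $\mathcal A$ be an algebra of matrices over $\mathbb F$, and let $\mathcal J$ be its radical, the largest nilpotent ideal. Then $\mathcal J$ has a vector space complement that is a subalgebra isomorphic to a direct product of full matrix algebras $\mathrm M(d_i,\mathbb F_{2^{k_i}})$. A basis of $\mathcal J$ can be computed from a basis of $\mathcal A$ in polynomial time.*

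The algebra need not have an identity: adjoin one, and intersect the resulting complement with $\mathcal A$.

**Theorem 2.5** (Luks [Luk82]). *Given generators of a 2-group $P$ of permutations of a set $\Omega$, and tables of two functions $\varphi,\psi$ on $\Omega$, one can decide in polynomial time whether $\psi=\varphi\circ p$ for some $p\in P$.*

This is Luks's color automorphism algorithm, applied to the 2-group $P\wr C_2$ acting on two copies of $\Omega$.

## 3 Reduce group isomorphism to cubic function equivalence

A *cubic function* $V\to\mathbb F$ is one given by a polynomial of degree at most 3 with no constant term. In this section we derive Theorems 1.1 and 1.2 from the following result, which is proved in Section 4.

**Theorem 3.1.** *Let $\dim V=n$. Given cubic functions $F,F'$ on $V$, a quadratic form $Q$ on $V$, and a linear map $L:V\to V$, one can decide in time $2^{O(n^{3/2})}$ whether some $T\in\mathrm{GL}(V)$ satisfies*
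$$F=F'\circ T,\qquad Q=Q\circ T,\qquad L=L\circ T.\tag{1}$$

*Proof of Theorem 1.2.* View the inputs as quadratic maps $f,g:\mathbb F^n\to\mathbb F^m$. On $V=\mathbb F^n\oplus\mathbb F^n\oplus\mathbb F^m$ define
$$F(x,y,z)=z\cdot f(x),\qquad F'(x,y,z)=z\cdot g(x),\qquad Q(x,y,z)=x\cdot y.$$
For part 1, take $L=0$. We claim that (1) is solvable exactly when $f$ and $g$ are pseudo-isometric.

If $f=B\circ g\circ S$, then $T(x,y,z)=(Sx,S^{-\top}y,B^{\top}z)$ solves (1).

Conversely, let $T$ solve (1). It preserves the kernel $0\oplus0\oplus\mathbb F^m$ of $b_Q$, so $T(0,0,z)=(0,0,B^\top z)$ for some invertible $B$. Put $\pi(x,y,z)=x$ and $\iota(x)=(x,0,0)$. Evaluating $F=F'\circ T$ at $w$ and at $w+(0,0,z)$, and adding, gives
$$z\cdot f(\pi w)=B^\top z\cdot g(\pi Tw)\qquad\text{for all }w,z.$$
Hence $f\circ\pi=B\circ g\circ\pi T$. It follows that $f=(B\circ g)\circ\pi T\iota$ and $B\circ g=f\circ\pi T^{-1}\iota$. By Lemma 2.2, $f\cong B\circ g$.

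For part 2, take $L(x,y,z)=(0,0,z)$. This forces $B=I$, and the same argument applies. In both cases $\dim V=2n+m$, so Theorem 3.1 gives the time bound. ∎

*Proof of Theorem 1.1.* Let $G$ be a 2-group of Frattini class 2, and let $\Phi$ be the subgroup generated by its squares (the Frattini subgroup). Then $\Phi$ is central, and $\Phi$ and $G/\Phi$ are vector spaces over $\mathbb F$. The map
$$f_G:G/\Phi\to\Phi,\qquad f_G(a\Phi)=a^2$$
is well defined. Since $(ac)^2=a^2c^2[c,a]$, its polar is the commutator map. This is bilinear because commutators are central, so $f_G$ is quadratic. Isomorphic groups clearly give pseudo-isometric maps.

For the converse, lift a basis $v_1,\dots,v_n$ of $G/\Phi$ to $a_1,\dots,a_n\in G$. Each element of $G$ is uniquely $a_1^{\epsilon_1}\cdots a_n^{\epsilon_n}z$ with $\epsilon_i\in\{0,1\}$ and $z\in\Phi$. Products are brought to this form by the rules
$$a_i^2=f_G(v_i),\qquad a_ja_i=a_ia_j\,b_{f_G}(v_i,v_j).$$
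So $f_G$, written in any bases, determines the multiplication table. Groups with pseudo-isometric maps are therefore isomorphic.

Compute the two maps in time $\mathrm{poly}(N)$, and reject if their dimensions differ. Otherwise apply Theorem 1.2(1) with $n+m=\log_2N$. ∎

## 4 Reduce cubic function equivalence to quadratic form tuple isometry

In this section we derive Theorem 3.1 from Theorem 1.3. Fix $n=\dim V$ and $r=\lceil\sqrt{n+1}\,\rceil$.

### 4.1 Spaces of symmetric bilinear forms

A bilinear form $B$ *vanishes on* a subspace $K$ if $B(K,K)=0$.

**Lemma 4.1.** *Let $\mathcal M$ be a linear space of symmetric bilinear forms on $V$, with maximum rank $k$. Then all forms in $\mathcal M$ vanish on a common subspace of codimension at most $2k$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Choose $A\in\mathcal M$ of rank $k$. For $B\in\mathcal M$, put $X=\ker B$ and $Y=\ker(A+B)$, and let $s$ be the rank of the map
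$$\ker A\to V^*,\qquad v\mapsto B(v,\cdot).$$
The kernel of this map is $\ker A\cap X=X\cap Y$, so $\operatorname{codim}(X\cap Y)=k+s$. Its image annihilates $X$. It also annihilates $Y$, since $B(v,y)=A(v,y)=0$ for $v\in\ker A$ and $y\in Y$. So $\operatorname{codim}(X+Y)\ge s$. Adding these gives
$$k+2s\le\operatorname{codim}X+\operatorname{codim}Y\le2k.$$
Thus all restrictions to $\ker A$ have rank at most $k/2$. By induction they vanish on a subspace of codimension at most $k$ in $\ker A$, and hence at most $2k$ in $V$. ∎

**Lemma 4.2.** *Let $\mathcal M$ be a linear space of symmetric bilinear forms on $V$ with $\dim\mathcal M\le n$. There are subspaces $U,K$ with $U+K=V$, $\dim U\le6r$, and $\operatorname{codim}K\le4r$, such that every $B\in\mathcal M$ that vanishes on $U$ also vanishes on $K$.*

*Proof.* Choose $x_1,\dots,x_r,y_1,\dots,y_r\in V$ independently at random. Suppose $\operatorname{rk}B>2r$, and let $C$ be a random $r\times r$ matrix. Fact 2.1, applied to $C\otimes B$, gives
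$$\Pr[B(x_i,y_j)=0\text{ for all }i,j]=\mathbb E_C\,\mathbb E_{x,y}(-1)^{\sum_{i,j}C_{ij}B(x_i,y_j)}=\mathbb E_C\,2^{-\operatorname{rk}C\cdot\operatorname{rk}B}.$$
At most $2^{2rj}$ matrices $C$ have rank $j$, because each is a product of an $r\times j$ and a $j\times r$ matrix. So the probability is at most
$$2^{-r^2}\sum_{j=0}^r2^{-j}<2^{1-r^2}\le2^{-n}.$$
By a union bound, there is a subspace $U'$ of dimension at most $2r$ such that all forms in $\mathcal M$ vanishing on $U'$ have rank at most $2r$. These forms make up a linear space, and Lemma 4.1 supplies $K$. Let $U$ be the sum of $U'$ and a complement of $K$. ∎

### 4.2 Recovering a cubic function from a few derivatives

For a cubic function $F$ and $u\in V$, the derivative
$$\partial_uF(x)=F(x+u)+F(x)+F(u)$$
is a quadratic form. Write $\tau_F(u,v,w)$ for its polar at $(v,w)$. This is the sum of $F$ over the seven nonempty subsums of $u,v,w$, so $\tau_F$ is symmetric and hence trilinear. It is zero exactly when $F$ is a quadratic form. Expanding the definitions also gives
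$$\partial_{u+v}F=\partial_uF+\partial_vF+\tau_F(u,v,\cdot).\tag{2}$$

A *frame* $\gamma$ consists of $6r$ vectors $u_i\in V$ and $6r$ linear forms $\lambda_i\in V^*$, with repetitions and zeros allowed. There are $2^{O(n^{3/2})}$ frames. Each defines a tuple of length $O(n)$ and width $6r$:
$$D_{F,\gamma}=\Big((\partial_{u_i}F)_i,\ \big(\tau_F(u_i,u_j,\cdot)\big)_{i,j},\ (\lambda_i)_i\Big).$$

**Lemma 4.3.** *Given a cubic function $F$, one can find in time $2^{O(n^{3/2})}$ a frame $\gamma$, a quadratic form $R$, and the table of a Boolean function $h$ such that*
$$F=R+h\circ D_{F,\gamma}.$$

*Proof.* By exhaustive search, find $U,K$ as in Lemma 4.2 for $\mathcal M=\{\tau_F(z,\cdot,\cdot):z\in V\}$. Choose $\gamma$ so that the $u_i$ span $U$ and the $\lambda_i$ have common kernel $K$. The last two groups of entries of $D_{F,\gamma}$ are linear, with common kernel
$$Z=\{z\in K:\tau_F(z,U,U)=0\}.$$
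By the choice of $U$ and $K$, we have $\tau_F(Z,K,K)=0$.

Write $K=Z\oplus C$ and $V=U_0\oplus Z\oplus C$ with $U_0\le U$. For $x=u+z+c$ in this decomposition, put
$$R(x)=F(z+c)+F(c).$$
Since $\tau_F(z+c,z'+c',z''+c'')=\tau_F(c,c',c'')$, we have $\tau_R=0$. So $R$ is a quadratic form. Moreover, $z+c=x+u$, so
$$F(x)+R(x)=\partial_uF(x)+F(u)+F(c).$$
The value $D_{F,\gamma}(x)$ determines $x$ modulo $Z$, and therefore determines $u$ and $c$. By (2), it also determines $\partial_vF(x)$ for every $v\in U$. Hence it determines $F(x)+R(x)$. Tabulate this dependence as $h$ by running through all $x$, and set $h=0$ outside the image of $D_{F,\gamma}$. ∎

> **Cubic Function Equivalence Algorithm**
>
> **Input:** $F,F',Q,L$ as in Theorem 3.1.
>
> **Output:** Whether (1) has a solution.
>
> 1. Compute $\gamma,R,h$ for $F$ by Lemma 4.3.
> 2. For every frame $\gamma'$, compute $R'=F'+h\circ D_{F',\gamma'}$, using the same $h$. If $R'$ is a quadratic form, use Theorem 1.3 to test whether $(Q,R,D_{F,\gamma},L)\cong(Q,R',D_{F',\gamma'},L)$.
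> 3. Accept if and only if some test succeeds.

*Proof of Theorem 3.1.* If a test succeeds with isometry $T$, then $T$ preserves $Q$ and $L$, and
$$F'\circ T=R'\circ T+h\circ D_{F',\gamma'}\circ T=R+h\circ D_{F,\gamma}=F.$$
Conversely, let $T$ solve (1), and let $\gamma'$ consist of the vectors $Tu_i$ and the forms $\lambda_i\circ T^{-1}$. Then $D_{F',\gamma'}\circ T=D_{F,\gamma}$, and so $R'\circ T=R$. Thus $R'$ is a quadratic form and this test succeeds.

There are $2^{O(n^{3/2})}$ frames. For each, computing and checking $R'$ takes time $2^{O(n)}$. The tuples have length $O(n)$ and width $6r+2=O(\sqrt n)$, so each test takes time $2^{O(n^{3/2})}$. ∎

## 5 Hyperbolic summands of quadratic form tuples

It remains to prove Theorem 1.3. In this section we show that hyperbolic summands can be cancelled, and that a tuple with no small hyperbolic summand has a small adjoint algebra modulo the radical.

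The *orthogonal sum* of two quadratic maps with the same target is $(h\perp f)(u,v)=h(u)+f(v)$. For $f$ defined on $V$, a subspace $H\le V$ is a *summand* if
$$V=H+H^\perp,\qquad\text{where }H^\perp=\{v:b_f(H,v)=0\}.$$
In that case $H$ has a complement $V'\le H^\perp$, and $f\cong f|_H\perp f|_{V'}$.

A quadratic map is *hyperbolic* if its domain is a sum $X+Y$ of two subspaces, on each of which the map is zero. By shrinking $Y$, we may take this sum to be direct. A summand $H$ is hyperbolic if $f|_H$ is. No non-degeneracy is assumed anywhere.

### 5.1 Cancellation

**Lemma 5.1.** *If $h$ is hyperbolic and $h\perp f\cong h\perp g$, then $f\cong g$.*

*Proof.* Let $W$ be the common target, and let $n$ be the dimension of the domains of $f$ and $g$. Let $\mathcal Q$ be the vector space of quadratic maps $\mathbb F^n\to W$. For a quadratic map $q:E\to W$, let $\mu_q$ be the distribution of $q\circ S\in\mathcal Q$, where $S:\mathbb F^n\to E$ is a uniformly random linear map.

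Isometric maps have the same distribution, and orthogonal sums correspond to convolution. Hence
$$\mu_h*\mu_f=\mu_h*\mu_g.$$
Write the domain of $h$ as $X\oplus Y$, with $h$ zero on $X$ and on $Y$. A random map $S$ into this space has independent uniform components $S_X,S_Y$, and $h(Sv)=b_h(S_Xv,S_Yv)$. So for every linear functional $\chi$ on $\mathcal Q$, the value $\chi(h\circ S)$ is bilinear in $(S_X,S_Y)$. By Fact 2.1,
$$\widehat{\mu_h}(\chi)=\mathbb E_S(-1)^{\chi(h\circ S)}>0.$$
Taking Fourier transforms and dividing by $\widehat{\mu_h}$ gives $\mu_f=\mu_g$.

Identify the domains of $f$ and $g$ with $\mathbb F^n$. Then $f$ lies in the support of $\mu_f=\mu_g$, so $f=g\circ S$ for some linear $S$. Likewise $g=f\circ S'$, and Lemma 2.2 applies. ∎

### 5.2 Finding a summand in the adjoint algebra

Let $f=(f_1,\dots,f_m)$ have width $\rho$ on an $n$-dimensional space $V$. Write $\ell_f=(f_{\rho+1},\dots,f_m)$ for its linear part. The *adjoint algebra* $\mathcal A$ of $f$ consists of the pairs $a=(a_1,a_2)$ of endomorphisms of $V$ such that
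$$b_f(a_1u,v)=b_f(u,a_2v)\ \text{ for all }u,v,\qquad \ell_f\circ a_1=\ell_f\circ a_2=0.\tag{3}$$
It is closed under addition and under the product $ac=(a_1c_1,c_2a_2)$, though it may lack an identity. The map $a\mapsto\operatorname{diag}(a_1,a_2^\top)$ embeds it in $\mathrm M(2n,\mathbb F)$. Accordingly, the *rank* of $a$ is $\operatorname{rk}a_1+\operatorname{rk}a_2$. Let $\mathcal J$ be the radical of $\mathcal A$.

**Lemma 5.2.** *Let $\Sigma\cong\mathrm M(d,\mathbb F_{2^k})$ be a subalgebra of $\mathcal A$, and suppose its matrix unit $e=E_{11}$ has rank $s$ as an element of $\mathcal A$. If $dk>2s(s+\rho)$, then $f$ has a nonzero hyperbolic summand of dimension at most $s$.*

*Proof.* Put $\alpha=\operatorname{rk}e_1$ and $\beta=\operatorname{rk}e_2$, so that $s=\alpha+\beta$. The first column $\Sigma e$ and the first row $e\Sigma$ both have dimension $dk$ over $\mathbb F$.

*Step 1: equations that make $f$ vanish.* For $x\in\Sigma e$ we have $x_1=x_1e_1$ and $x_2=e_2x_2$. So $x_2x_1$ lies in $e_2\operatorname{End}(V)e_1$, a space of dimension $\alpha\beta$. The conditions
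$$x_2x_1=0,\qquad f_i(x_1v)=0\ \text{ for }i\le\rho\text{ and }v\text{ in a fixed basis of }e_1V\tag{4}$$
are therefore the vanishing of $\alpha\beta+\alpha\rho$ quadratic forms in $x$.

Suppose (4) holds. Then $b_f(x_1u,x_1v)=b_f(u,x_2x_1v)=0$, so $f\circ x_1$ is linear. By (3) and (4), it is zero on a basis of $e_1V$. Hence $f$ is zero on $x_1e_1V=x_1V$.

Symmetrically, for $y\in e\Sigma$ we have $y_1=e_1y_1$ and $y_2=y_2e_2$. The $\alpha\beta+\beta\rho$ quadratic conditions
$$y_1y_2=0,\qquad f_i(y_2v)=0\ \text{ for }i\le\rho\text{ and }v\text{ in a fixed basis of }e_2V\tag{5}$$
force $f$ to be zero on $y_2V$.

*Step 2: two solutions with nonzero product.* By Theorem 2.3, the solutions of (4) and of (5) span subspaces whose codimensions add up to at most
$$2(2\alpha\beta+s\rho)\le2s(s+\rho)<dk.$$
So their spans over $\mathbb F_{2^k}$ have dimensions adding up to more than $d$. They cannot be orthogonal under the product of rows with columns. Hence there are solutions $x$ and $y$ with $yx=ce$ for some nonzero $c\in\mathbb F_{2^k}$. Then $(xy)^2=c\,xy\ne0$, and
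$$p=(xy)^{2^k-1}=c^{-1}xy$$
is a nonzero idempotent of $\mathcal A$.

*Step 3: the summand.* Put $X=p_1V\le x_1V$ and $Y=p_2V\le y_2V$. The space $H=X+Y$ is nonzero and has dimension at most $\alpha+\beta=s$. By Step 1, $f$ is zero on $X$ and on $Y$.

For $v\in V$, let $w=v+p_1v+p_2v$. Since $b_f$ vanishes on $X$ and on $Y$, equation (3) gives, for all $u$,
$$b_f(p_1u,w)=b_f(p_1u,v)+b_f(p_1^2u,v)=0,$$
$$b_f(w,p_2u)=b_f(v,p_2u)+b_f(v,p_2^2u)=0.$$
Thus $w\in H^\perp$, and so $V=H+H^\perp$. ∎

**Lemma 5.3.** *If $f$ has no nonzero hyperbolic summand of dimension at most $2\sqrt n$, then*
$$\dim\mathcal A/\mathcal J\le8n^{3/2}+4n\rho.$$

*Proof.* Take a complement $\prod_i\mathrm M(d_i,\mathbb F_{2^{k_i}})$ of $\mathcal J$ as in Theorem 2.4. The diagonal matrix units of the $i$-th factor all have the same rank $s_i$, because $E_{jj}=E_{jl}E_{ll}E_{lj}$. The diagonal units of all the factors are pairwise orthogonal idempotents in $\mathrm M(2n,\mathbb F)$, so
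$$\sum_id_is_i\le2n.$$
Also $k_i\le s_i$, because the image of such a unit is a nonzero vector space over $\mathbb F_{2^{k_i}}$.

If $d_i\le\sqrt n$, then $d_ik_i\le\sqrt n\,s_i$. If $d_i>\sqrt n$, then $s_i\le2\sqrt n$, and Lemma 5.2 gives $d_ik_i\le2s_i(s_i+\rho)$. In both cases $d_ik_i\le(4\sqrt n+2\rho)s_i$. Therefore
$$\dim\mathcal A/\mathcal J=\sum_id_i^2k_i\le(4\sqrt n+2\rho)\sum_id_is_i\le8n^{3/2}+4n\rho.\qquad∎$$

## 6 The tuple isometry algorithm

We first show that enumeration modulo the radical decides isometry, adapting the idea of [GIQS26, Section 7].

**Lemma 6.1.** *Let $f,g$ be tuples of length $m$ and width $\rho$ on $V=\mathbb F^n$. Let $\mathcal A$ be the adjoint algebra of $f$, with radical $\mathcal J$. Then $f\cong g$ can be decided in time $|\mathcal A/\mathcal J|\cdot2^{O(n)}\cdot\mathrm{poly}(m)$.*

*Proof.* Compute $\mathcal A$ from the linear system (3), and $\mathcal J$ by Theorem 2.4. Let $\mathcal A_1$ and $\mathcal J_1$ be their projections to the first component. Then $\mathcal J_1$ is a nilpotent ideal of $\mathcal A_1$, of index at most $|\mathcal A/\mathcal J|$.

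Choose a basis of $V$ adapted to the chain $V\ge\mathcal J_1V\ge\mathcal J_1^2V\ge\dots\ge0$. The unitriangular matrices in this basis form a 2-group $P$, which is generated by elementary matrices and contains $I+\mathcal J_1$.

By linear algebra, compute the affine space $\mathcal S$ of all $S\in\operatorname{End}(V)$ for which some $S'\in\operatorname{End}(V)$ satisfies
$$b_g(Su,v)=b_f(u,S'v)\ \text{ for all }u,v,\qquad\ell_g\circ S=\ell_f,\qquad\ell_f\circ S'=\ell_g.\tag{6}$$
Also compute $\mathcal N=\operatorname{span}\{Sj:S\in\mathcal S,\ j\in\mathcal J_1\}$.

Suppose $f=g\circ T$ with $T$ invertible. The substitution $S=T(I+a_1)$, $S'=(I+a_2)T^{-1}$ turns (6) into (3). Hence
$$\mathcal S=T(I+\mathcal A_1),\qquad\mathcal N=T\mathcal J_1.$$
So $\mathcal S$ is a nonempty union of at most $|\mathcal A/\mathcal J|$ additive cosets of $\mathcal N$. Every $S$ in the coset containing $T$ has the form $Tp$ with $p\in I+\mathcal J_1\subseteq P$. Such an $S$ is invertible and satisfies $g\circ S=f\circ p$.

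We may therefore reject unless $\mathcal S$ is a nonempty union of at most $|\mathcal A/\mathcal J|$ cosets of $\mathcal N$. If it is, pick one $S$ from each coset. For each invertible choice, apply Theorem 2.5 on the $2^n$ points of $V$ to test whether $g\circ S=f\circ p$ for some $p\in P$. A successful test shows that $f\cong g$. Conversely, if $f\cong g$, the previous paragraph shows that some test succeeds. ∎

> **Cancel-and-Enumerate Algorithm**
>
> **Input:** Tuples $f,g$ of length $m$ and width $\rho$ in $n$ variables.
>
> **Output:** Whether $f\cong g$.
>
> 1. Search for a nonzero hyperbolic summand $H$ of $f$ of dimension at most $2\sqrt n$. If there is none, go to Step 4.
> 2. Search for a summand $H'$ of $g$ with $g|_{H'}\cong f|_H$. If there is none, reject.
> 3. Write $f\cong f|_H\perp f'$ and $g\cong g|_{H'}\perp g'$. Replace $f,g,n$ by $f',g',n-\dim H$, and return to Step 1.
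> 4. Decide whether $f\cong g$ by Lemma 6.1.

*Proof of Theorem 1.3.* An isometry carries $H$ to a summand of $g$ isometric to it, so a rejection in Step 2 is correct. Step 3 preserves the answer by Lemma 5.1. It also preserves the width, since $f'$ and $g'$ are restrictions of $f$ and $g$. The algorithm is therefore correct.

In Step 1 we try all bases for the two parts $X,Y$ of $H$. In Step 2 we try all images of a basis of $H$. Each search ranges over lists of at most $2\sqrt n$ vectors, so it has $2^{O(n^{3/2})}$ candidates, and each candidate is checked in polynomial time. Step 3 lowers the dimension, so it runs at most $n$ times.

When Step 4 is reached, Lemma 5.3 gives $|\mathcal A/\mathcal J|\le2^{8n^{3/2}+4n\rho}$. The total time is $2^{O(n^{3/2}+n\rho)}\cdot\mathrm{poly}(m)$. ∎

This completes the proof of Theorem 3.1, and with it the proofs of Theorems 1.1 and 1.2.

## References

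- [BW12] P. A. Brooksbank and J. B. Wilson. Computing isometry groups of Hermitian maps. *Trans. Amer. Math. Soc.* 364, 2012.
- [Che35] C. Chevalley. Démonstration d'une hypothèse de M. Artin. *Abh. Math. Sem. Univ. Hamburg* 11, 1935.
- [DK94] Yu. A. Drozd and V. V. Kirichenko. *Finite Dimensional Algebras*. Springer, 1994.
- [Fla62] H. Flanders. On spaces of linear transformations with bounded rank. *J. London Math. Soc.* 37, 1962.
- [GIQS26] J. A. Grochow, G. Ivanyos, Y. Qiao, and X. Sun. Beyond odd characteristic: Faster isomorphism testing of 2-groups of Frattini class 2. arXiv:2610.00874, 2026.
- [GQSS25] J. A. Grochow, Y. Qiao, K. E. Stange, and X. Sun. On the complexity of isomorphism problems for tensors, groups, and polynomials V: Over commutative rings. *STOC*, 2025.
- [Hig60] G. Higman. Enumerating $p$-groups. I: Inequalities. *Proc. London Math. Soc.* (3) 10, 1960.
- [HS10] E. Haramaty and A. Shpilka. On the structure of cubic and quartic polynomials. *STOC*, 2010.
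- [IMQSZ24] G. Ivanyos, E. Mendoza, Y. Qiao, X. Sun, and C. Zhang. Faster isomorphism testing of $p$-groups of Frattini class 2. *FOCS*, 2024.
- [IQ19] G. Ivanyos and Y. Qiao. Algorithms based on $*$-algebras, and their applications to isomorphism of polynomials with one secret, group isomorphism, and polynomial identity testing. *SIAM J. Comput.* 48, 2019.
- [Lov67] L. Lovász. Operations with structures. *Acta Math. Acad. Sci. Hungar.* 18, 1967.
- [Luk82] E. M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. *J. Comput. System Sci.* 25, 1982.
- [Mil78] G. L. Miller. On the $n^{\log n}$ isomorphism technique. *STOC*, 1978.
- [QS24] Y. Qiao and X. Sun. Canonical forms for matrix tuples in polynomial time. *FOCS*, 2024.
- [QSS79] H.-G. Quebbemann, W. Scharlau, and M. Schulte. Quadratic and Hermitian forms in additive and abelian categories. *J. Algebra* 59, 1979.
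- [QZ26] Qiao and Zhang. Work on polynomial-time group isomorphism, 2026, as quoted in [ZWZ26, Section 2.2].
- [Rón90] L. Rónyai. Computing the structure of finite algebras. *J. Symbolic Comput.* 9, 1990.
- [Sun23] X. Sun. Faster isomorphism for $p$-groups of class 2 and exponent $p$. *STOC*, 2023. arXiv:2303.15412.
- [Sun26] X. Sun. Faster isomorphism for groups of class 2. arXiv:2611.05920, 2026.
- [ZWZ26] W. Zhang, Z. Wang, and J. Zhuang. On applications of polynomial-time group isomorphism algorithm. arXiv:2611.18084, 2026.
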